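# Reflection Equation From the Quantum Lax Pair

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a converse to the construction of quantum Lax pairs for open spin chains. For any regular R-matrix, and any boundary without a conserved operator localized at the end, the linear Lax equation at the boundary is equivalent to the reflection equation. For nondegenerate interactions both are equivalent to the survival of every second bulk charge, and each surviving charge has a local Lax pair. For additive R-matrices finitely many orders decide the question but, in contrast with the bulk, no fixed order does. Two XY chains joined at one end pass the lowest test and fail the next.

---

Quantum Lax pairs [1] and commuting transfer matrices [2] are two old signatures of an integrable spin chain, and the passage from the second to the first is well understood. Zhang [3] obtained the Lax pair of a periodic chain from the Yang-Baxter equation. Lima-Santos [4] did the same for open chains, starting from solutions $K^\pm$ of the reflection equations [5, 6], for a crossing symmetric R-matrix of difference form and ${\rm tr}K^+(0)\ne0$. Doikou and Findlay [7] later gave a nonlocal generating function of Lax operators for the flows of the open transfer matrix.

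The opposite passage is the one needed to decide whether a given Hamiltonian is integrable. In the bulk it was recently settled by Sanatani, Shiraishi and Ishii [8], building on Hokkyo [9]. For a diagonalizable nearest-neighbour Hamiltonian, the Reshetikhin condition (conservation of one three-site charge) implies the Yang-Baxter equation. At a boundary there is a linear equation for $K$, which arises from the Lax pair [7, 10] or by differentiating the reflection equation. It has served as a necessary condition, whose solutions must then be checked in the full reflection equation. This is how it is used in the recent classification of spin-½ K-matrices by Gao, Shu and Zou [11].

In this note we show that, in the absence of conserved edge operators, the linear equation is also sufficient (result I). We identify it order by order with conservation laws (II), and extend the Lax pair of [4] to all the local charges (III). These results allow a boundary impurity and need neither crossing symmetry nor the difference form. We then give a finite test of boundary integrability (IV), and show by examples that the theorem of [8] has no boundary analogue at any fixed order (V).

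We work on the half-line $W\otimes V\otimes V\otimes\cdots$, where $\dim V=d$ and $W$ is a finite-dimensional impurity space. Ordinary boundary fields have $W=\mathbb C$. A second end is the mirror image of the first, so no dual reflection equation will appear.

Let $\mathcal R(u,v)$ be holomorphic near the origin, with $\mathcal R(u,u)=1$ and

$$\mathcal R_1(v,w)\mathcal R_2(u,w)\mathcal R_1(u,v)=\mathcal R_2(u,v)\mathcal R_1(u,w)\mathcal R_2(v,w).\tag{1}$$

The index $j$ means action on sites $j,j+1$. We call $\mathcal R$ *additive* if it depends only on $u-v$, and we always normalize $\det\mathcal R=1$. Setting $w=u$ in (1), and then exchanging $u$ and $v$, shows that $\mathcal R(v,u)\mathcal R(u,v)$ acts trivially on each factor. Hence it equals 1. Put

$$\ell(u)=\mathcal R(u,0),\qquad m(u)=-\partial_v\mathcal R(u,v)|_{v=0},\qquad h=m(0),\tag{2}$$

so that $m=\ell'$ in the additive case. For an arbitrary operator $b$ on $W\otimes V$ the Hamiltonian is

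$$H=b+\sum_{j\ge1}h_j.\tag{3}$$

We say that $b$ *has a K-matrix* if some holomorphic $K(u)=1+2ub+O(u^2)$, acting on $W$ and site 1, satisfies the reflection equation

$$\mathcal R_1(u,v)K(u)\mathcal R_1(v,-u)K(v)=K(v)\mathcal R_1(u,-v)K(u)\mathcal R_1(-v,-u).\tag{4}$$

Let $a$ be an auxiliary copy of $V$ and $P$ the permutation, and set $L_n=P_{an}\ell_{an}$ and $M_n=P_{an}m_{an}$. With $h_0=b$, the Lax operators of [4] are

$$A_n=ih_{n-1}-iL_n^{-1}(h_{n-1}L_n+M_n),\qquad Q_1=A_1.\tag{5}$$

They satisfy $\dot L_n=A_{n+1}L_n-L_nA_n$, where the dot denotes $i[H,\cdot\,]$. By (11) below this holds for every $b$, integrable or not. The information about the boundary lies in the further equation [7, 10]

$$\dot K(u)=Q_1(u)K(u)-K(u)Q_1(-u),\tag{6}$$

in which $K$ acts on $W$ and $a$. Regarding $a$ as the first site, (6) becomes

$$Y(u)K(u)=K(u)Y(-u),\qquad Y(u)=\ell_1(u)^{-1}\big(b\,\ell_1(u)+m_1(u)\big).\tag{7}$$

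We call (7) the *boundary Lax equation*.

Two hypotheses will be used.

**(H1)** Every operator on $W$ and the first two sites that commutes with $H$ is a scalar.

**(H2)** The density $h$ is *nondegenerate*: $[x\otimes1,h]\in{\rm End}(V)\otimes1$ only for scalar $x$.

Some hypothesis is needed. For $\mathcal R=1$ and $b=0$, equation (7) is empty, while (4) requires $[K(u),K(v)]=0$. Condition (H2) is of the kind used in proofs of nonintegrability [12]. It holds for the XYZ chain with at least two nonzero couplings, for the $SU(d)$ chain, and for the Hubbard chain in spin form.

Condition (H2) implies the following *support rule*: if both $z$ and $[H,z]$ act on $W$ and the first $n\ge1$ sites, then $z$ acts trivially on site $n$. Indeed, $[h_n,z]$ then acts trivially on site $n+1$, and we apply (H2) to the components of $z$ on site $n$. Thus (H2) implies (H1) whenever only scalar operators on $W$ commute with $b$, and in particular when $W=\mathbb C$.

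Everything below comes from carrying one line to the boundary and back. For labels $\theta=(\theta_1,\dots,\theta_n)$ and any $K(\epsilon)=1+O(\epsilon)$, define on $W\otimes V^{\otimes(n+1)}$

$$C_\theta(w)=\mathcal R_1(\theta_1,w)\cdots\mathcal R_n(\theta_n,w),\qquad T_\theta(\epsilon)=C_\theta(\epsilon)^{-1}K(\epsilon)C_\theta(-\epsilon).$$

Let $\tilde\theta$ be $\theta$ with entries $j,j+1$ exchanged. By (1),

$$C_{\tilde\theta}(w)\mathcal R_j(\theta_j,\theta_{j+1})=\mathcal R_{j+1}(\theta_j,\theta_{j+1})C_\theta(w).$$

Since $K$ commutes with $\mathcal R_{j+1}$, we get, for every $K$,

$$\mathcal R_j(\theta_j,\theta_{j+1})\,T_\theta(\epsilon)=T_{\tilde\theta}(\epsilon)\,\mathcal R_j(\theta_j,\theta_{j+1}).\tag{8}$$

Multiply (4) by $\mathcal R_1(v,u)$ on the left and by $\mathcal R_1(-u,-v)$ on the right. This shows that (4) is equivalent to

$$K(u)\,T_{(-u,\theta)}(\epsilon)=T_{(u,\theta)}(\epsilon)\,K(u)\tag{9}$$

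with $\theta$ empty. Equation (9) then holds for all $\theta$, because $K$ commutes with $\mathcal R_2,\mathcal R_3,\dots$.

If $K'(0)=2b$, then $T_\theta=1+2\epsilon Y_\theta+O(\epsilon^2)$, where

$$Y_\emptyset=b,\qquad Y_{(\theta,u)}=\ell_{n+1}(u)^{-1}\big(Y_\theta\,\ell_{n+1}(u)+m_{n+1}(u)\big).\tag{10}$$

Thus $Y_{(u)}=Y(u)$, and appending a label 0 adds $h_{n+1}$. The first order of (9) is (7), so (4) implies (7). The first order of (8) is

$$\mathcal R_j(\theta_j,\theta_{j+1})\,Y_\theta=Y_{\tilde\theta}\,\mathcal R_j(\theta_j,\theta_{j+1}),\tag{11}$$

valid for every $b$. By (10), any solution of (7) also obeys

$$K(u)\,Y_{(-u,\theta)}=Y_{(u,\theta)}\,K(u).\tag{12}$$

We now assume (H1) and go from (7) back to (4). The argument is of the Schur lemma type introduced by Jimbo [13] and adapted to boundaries by Delius and MacKay [14]. Here the Hamiltonian replaces the quantum group symmetry.

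Write (7) as $\Lambda(u)K(u)=0$, a linear system in $\rho=(d\dim W)^2$ unknowns. The kernel of $\Lambda(0)$ consists of the operators on $W\otimes V$ that commute with $b+h_1$. These are scalars by (H1), so $\Lambda(0)$ has rank $\rho-1$.

Suppose that (7) has a nonzero formal power series solution, or nonzero solutions at a sequence of nonzero points tending to 0. Then all $\rho\times\rho$ minors of $\Lambda(u)$ vanish identically. Cramer's rule gives a holomorphic solution with $K(0)=1$, which spans the kernel for small $u$. Since $K(-u)^{-1}$ is also a solution, $K(u)K(-u)$ is a scalar.

Since $\log\mathcal R$ is antisymmetric in $u$ and $v$, we have

$$\mathcal R=1+(u-v)h+\tfrac12(u-v)^2h^2+(u^2-v^2)\tilde h+\cdots$$

for some $\tilde h$. Hence $\ell^{-1}m=h+O(u^2)$ and $Y(u)=b+h_1+u[b,h_1]+O(u^2)$. The first order of (7) reads $[K'(0)-2b,\,b+h_1]=0$. After a scalar rescaling of $K$, therefore, $K'(0)=2b$.

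Let $F_1$ and $F_2$ be the two sides of (4). Apply (11) and (12) to their factors one at a time, starting from the right. Both products carry the labels $(-v,-u)$ to $(v,u)$:

$$F_i\,Y_{(-v,-u)}=Y_{(v,u)}\,F_i,\qquad i=1,2.$$

So $Z=F_2^{-1}F_1$ acts on $W$ and two sites, and commutes with $Y_{(-v,-u)}=b+h_1+h_2+O(u,v)$. If the traceless part of $Z$ were nonzero, its Taylor coefficients of lowest total degree would commute with $b+h_1+h_2$, contradicting (H1). Hence $Z$ is a scalar. Since $\det Z=1$ and $Z(0,0)=1$, we conclude that $Z=1$. The same argument works modulo terms of any given total degree. We have proved:

**I.** *Under (H1), $b$ has a K-matrix if and only if the boundary Lax equation has a nonzero solution, either formal or at a sequence of nonzero points tending to 0. Near the origin every solution is then a scalar multiple of this K-matrix. Moreover, if $K=1+O(u)$ solves (7) modulo $u^p$, it solves (4) modulo terms of total degree $p$.*

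Next we interpret the successive orders of (7). A *local sum* is an expression $z+\sum_{j\ge1}q_j$, where $z$ has finite support and the $q_j$ are translates of one operator of finite support. It acts by commutators on operators of finite support, and identities between local sums are meant in this sense.

For $\theta=(0,\dots,0)$, the matrix $T_\theta(\epsilon)$ is an ordered product of factors $1+O(\epsilon)$, each attached to one bond. Factors on disjoint bonds commute. By the Baker-Campbell-Hausdorff formula, the coefficient of $\epsilon^k$ in $\log T_\theta$ is a sum of nested commutators, each confined to at most $k$ consecutive bonds. As $n\to\infty$ we therefore obtain local sums $H_k$:

$$\tfrac12\log T_{(0,\dots,0)}(\epsilon)\longrightarrow\sum_{k\ge1}\epsilon^kH_k.\tag{13}$$

Conjugation by $T$ converges, order by order, to $\alpha_\epsilon=\exp(2\sum_k\epsilon^k\,{\rm ad}H_k)$.

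On the full line the same expansion gives

$$S(u)=\cdots\ell_{j+1}(u)\ell_j(u)\cdots,\qquad \log S(u)=\sum_{k\ge1}u^kI_k.$$

The $I_k$ are the usual commuting charges of the periodic transfer matrix [15]. They have range $k+1$, and $I_1=\sum_jh_j$. Far from the end $T=S(\epsilon)S(-\epsilon)^{-1}$, so $H_k$ agrees there with $I_k$ for odd $k$. These are the charges that one expects to remain on an open chain [16]. We say that $I_k$ *survives* if some local sum agrees with it far from the end and commutes with $H$.

For any $K=1+O(u)$, define the error in (7) by

$$\Delta(u)=Y(u)-K(u)Y(-u)K(u)^{-1}.$$

It is traceless, because $\det\mathcal R=1$ gives ${\rm tr}\,\ell^{-1}m=0$. Let $\mathbf 0$ denote $n$ zeros. Moving the labels $\pm u$ to the first site by (11), we find

$$Y_{(\mathbf 0,u)}-T_{\mathbf 0}(u)\,Y_{(\mathbf 0,-u)}\,T_{\mathbf 0}(u)^{-1}=C_{\mathbf 0}(u)^{-1}\Delta(u)\,C_{\mathbf 0}(u).$$

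The operators $Y_{(\mathbf 0,\pm u)}$ differ from $H$ only on sites $j\ge n$. As $n\to\infty$ the left side therefore acts as ${\rm ad}H-\alpha_u({\rm ad}H)\alpha_u^{-1}$. If $\Delta=u^p\Delta_p+O(u^{p+1})$, comparison of the lowest orders gives

$$[H,H_k]=0\quad(k<p),\qquad 2[H,H_p]=\Delta_p.\tag{14}$$

In particular, a solution of (7) through order $u^p$ makes $I_k$ survive for all odd $k\le p$.

For the converse, take $K=\exp\sum_{k\ \rm odd}u^k\kappa_k$ with $\kappa_1=2b$, and suppose $\Delta=O(u^p)$. Now $T(\epsilon)T(-\epsilon)=1$, so $H_k=0$ for even $k$. If $p$ is even, (14) gives $\Delta_p=0$. If $p$ is odd and $I_p$ survives, then $[H,2H_p+z]=0$ for some $z$ of finite support, that is,

$$\Delta_p=[z,H].\tag{15}$$

The operator $\Delta_p$ acts on $W$ and two sites. Under (H2), the support rule then confines $z$ to $W$ and site 1. Replacing $\kappa_p$ by $\kappa_p+z$ changes $\Delta_p$ by $-[z,b+h_1]$ and so removes it. Induction on $p$, together with I, gives:

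**II.** *Under (H2), the boundary Lax equation has a solution $1+O(u)$ through order $u^p$ if and only if $I_k$ survives for all odd $k\le p$. If (H1) also holds, $b$ has a K-matrix if and only if $I_k$ survives for every odd $k$.*

For Hermitian $b$ the last statement needs only (H2). Split $W$ by minimal projections of the $*$-algebra of operators on $W$ that commute with $b$. Each block satisfies (H1), surviving charges compress to the blocks, and the direct sum of the resulting K-matrices solves (4).

We turn to the Lax pairs of the higher charges. Let $K$ be any K-matrix for $b$, with no hypothesis on $h$. Moving a label to the boundary by (8), reflecting it by (9) and moving it back gives

$$T_\theta(\epsilon')\,T_{(\theta,-\epsilon')}(\epsilon)=T_{(\theta,\epsilon')}(\epsilon)\,T_\theta(\epsilon').\tag{16}$$

The matrices $T_{(\theta,\pm\epsilon')}(\epsilon)$ differ from $T_\theta(\epsilon)$ only by factors on the last two sites. If $\theta$ ends in a growing string of zeros, these factors drop out of the adjoint action on any operator of finite support, at each order in $\epsilon$ and $\epsilon'$. The limiting automorphisms therefore commute, and so do the coefficients of their logarithms. In particular $[H_k,H_l]=0$.

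Now take $\theta_n=u$ and all other labels zero. Call the $n$-th factor the auxiliary space $a$, and renumber the later sites. Compared with the homogeneous case, only the factors on the bond $(n-1,n)$ change. For $n\ge2$, before renumbering, they can be written as

$$\mathcal R_n(\epsilon,u)\mathcal R_{n-1}(\epsilon,0)\ell_n(u)\qquad\text{and}\qquad \ell_n(u)^{-1}\mathcal R_{n-1}(0,-\epsilon)\mathcal R_n(u,-\epsilon),$$

because $\ell_n$ commutes with everything between them. For $n=1$, the factor $K(\epsilon)$ is replaced by $T_{(u)}(\epsilon)$. All the new factors are $1+O(\epsilon)$. So (13) defines commuting local sums $H_k^{(n)}(u)$, which differ from $H_k$ only by nested commutators that touch this bond.

Equations (8) and (9) become

$$L_nH_k^{(n)}=H_k^{(n+1)}L_n,\qquad K(u)H_k^{(1)}(-u)=H_k^{(1)}(u)K(u).\tag{17}$$

As in [7], we take the Lax operator to be the difference between a charge and its dressed form:

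$$A_n^{(k)}(u)=i\big(H_k-H_k^{(n)}(u)\big).\tag{18}$$

With $\partial_k=i[H_k,\cdot\,]$, the relations (17) and $[H_k^{(n)},H_l^{(n)}]=0$ give:

**III.** *The operator $A_n^{(k)}$ acts only on $a$ and the sites $n-k,\dots,n+k-1$, where site 0 is $W$. For all $k,l,n\ge1$,*

$$\partial_kL_n=A^{(k)}_{n+1}L_n-L_nA^{(k)}_n,\qquad \partial_kK=A_1^{(k)}(u)K-KA_1^{(k)}(-u),$$

$$\partial_lA_n^{(k)}-\partial_kA_n^{(l)}+[A_n^{(k)},A_n^{(l)}]=0.$$

No additive constant arises in the last identity, since its left side is a sum of commutators and hence traceless. For $k=1$, formula (18) is the Lax operator (5).

We now ask how many orders of (7) must be checked. If $K=1+O(u)$ solves it through order $u^N$, every $\rho\times\rho$ minor of $\Lambda(u)$ is $O(u^{N+1})$. Under (H1) it is enough, by I, to force these minors to vanish identically.

Suppose first that the entries of $Y(\pm u)$ extend meromorphically to a compact Riemann surface on which $u$ is a local coordinate, with poles bounded by one divisor of degree $D$. This covers the usual rational, trigonometric and elliptic R-matrices. A nonzero minor has at most $\rho D$ zeros, so $N=\rho D$ suffices.

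For a general additive $\mathcal R$, put $\Gamma=\ell^{-1}\ell'$. Equation (11) with $\theta=(u,0)$ is Sutherland's equation [17],

$$(\ell\,\Gamma\ell^{-1})_1-\Gamma_2=\Phi,\qquad \Phi=\ell_2^{-1}h_1\ell_2-\ell_1h_2\ell_1^{-1}.$$

Let $\overline{\rm tr}$ denote normalized partial traces. The trace over site 1 gives $\Gamma=x\otimes1-\overline{\rm tr}_1\Phi$ for some $x\in{\rm End}(V)$. The trace over sites 2 and 3, with ${\rm tr}\,\Gamma=0$, then gives

$$\overline{\rm tr}_2\big(\ell(x\otimes1)\ell^{-1}\big)=\overline{\rm tr}_{23}\Phi+\overline{\rm tr}_2\big(\ell\,(\overline{\rm tr}_1\Phi)\,\ell^{-1}\big).$$

This is a linear system for $x$ whose determinant $\delta(\ell)$ equals 1 at $\ell=1$. Hence $\ell'=\ell\,\Gamma(\ell,h)$ is a rational differential equation depending only on $d$. In particular $h$ determines $\mathcal R$.

We have $Y(u)=\ell^{-1}b\ell+\Gamma$ and $Y(-u)=\ell b\ell^{-1}+\ell\,\Gamma\ell^{-1}$. So the minors lie in the Noetherian ring generated by the entries of $\ell,h,b$ and by $1/\det\ell$ and $1/\delta$. The operation $d/du$ acts on this ring as a derivation. The ideals generated by the derivatives of the minors up to order $N$ form an increasing chain. Once two consecutive ideals agree, that ideal contains all the derivatives, and Gröbner bases detect when this happens. A set of minors vanishing through that order at $u=0$ therefore vanishes identically.

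**IV.** *Under (H1), $b$ has a K-matrix as soon as (7) has a solution $1+O(u)$ through order $u^N$. One may take $N=D(d\dim W)^2$ in the meromorphic case above. For all additive R-matrices one may take a computable $N$ depending only on $d$ and $\dim W$. If (H2) also holds, it suffices that $I_k$ survive for odd $k\le N$.*

Finally, we apply these results to XY chains. The first condition that can fail in II is the survival of the four-site charge $I_3$, which corresponds to the coefficient of $u^3v$ in (4). It is the boundary counterpart of the Reshetikhin condition, and [8] would suggest that it is sufficient. We show that it is not.

The density $h=\frac12(J_x\sigma^x\otimes\sigma^x+J_y\sigma^y\otimes\sigma^y)$ comes from Baxter's additive R-matrix [2]. For an additive R-matrix the charges obey [18]

$$(k+1)I_{k+1}=[B,I_k],\qquad B=\sum_jj\,h_j,$$

up to constants. The Jordan-Wigner transformation gives two Majorana operators per site. The map $\mathbf m\mapsto\frac14\psi^T\mathbf m\psi$ from antisymmetric matrices to bilinears preserves commutators. The matrix of $I_1$ is

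$$\mathbf h=it\zeta-it^T\zeta^{-1},\qquad t=\begin{pmatrix}0&J_y\\-J_x&0\end{pmatrix},\qquad \zeta=\sum_j|j\rangle\langle j+1|.$$

Therefore

$$\mathbf h^2=s+q(\zeta^2+\zeta^{-2}),\qquad s=J_x^2+J_y^2,\quad q=J_xJ_y.$$

The matrix of $B$ is $\frac12\{\mathbf x-\frac12,\mathbf h\}$, where $\mathbf x$ is the position and $[\mathbf x,\zeta]=-\zeta$. On matrices commuting with $\mathbf h$, its commutator is $\mathcal D\mathbf m=\frac12\{[\mathbf x,\mathbf m],\mathbf h\}$. With $\mathbf y=q(\zeta^{-2}-\zeta^2)$ we find

$$\mathcal D\mathbf h=\mathbf y,\qquad \mathcal D\mathbf y=2\mathbf h^3-2s\mathbf h,\qquad \mathbf y^2=(\mathbf h^2-s)^2-4q^2.$$

So for every odd $k$ the matrix $\mathcal D^{k-1}\mathbf h$ of $k!\,I_k$ is an odd polynomial in $\mathbf h$. The first two are

$$3!\,I_3:\ \ 2\mathbf h^3-2s\mathbf h,\qquad\quad 5!\,I_5:\ \ 24\mathbf h^5-40s\mathbf h^3+(16s^2-48q^2)\mathbf h.\tag{19}$$

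The parameter $q$ is absent from the first polynomial but present in the second.

Take $W=\mathbb C$ and $V=\mathbb C^2\otimes\mathbb C^2$, with Pauli matrices $\sigma$ and $\tau$ on the two legs of a ladder. Let $h=h^\sigma+h^\tau$, with

$$h^\sigma=\tfrac12(5\sigma^x\otimes\sigma^x+5\sigma^y\otimes\sigma^y),\quad h^\tau=\tfrac12(7\tau^x\otimes\tau^x+\tau^y\otimes\tau^y),\quad b=\tfrac12\sigma_1^x\tau_1^x.\tag{20}$$

The R-matrix is the product of those of the legs. Both (H1) and (H2) hold. The legs have the same $s=50$, while $q=25$ and $q=7$ respectively.

Unfolded, the ladder is one inhomogeneous XY chain, with a banded antisymmetric matrix $\mathbf H$. Every odd polynomial in $\mathbf H$ gives a conserved local sum. Reversing a leg changes $B$ into $-B$ plus a multiple of $I_1$, and so leaves the $I_k$ with odd $k$ unchanged. By (19), the polynomial $2\mathbf H^3-100\mathbf H$ shows that $I_3$ survives.

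Suppose $I_5$ survived. By (19), so would $25^2H^\sigma+7^2H^\tau$, where $H^\sigma=\sum_jh_j^\sigma$ and $H^\tau=\sum_jh_j^\tau$. Since $H^\sigma+H^\tau$ survives, so would $H^\sigma$. We would then have $[H,z]=[h_1^\sigma,b]$ for some $z$ of finite support. By the support rule $z$ acts on site 1, and the equation reads

$$[b,z]+[h_1^\sigma,z-b]+[h_1^\tau,z]=0.$$

The coefficients of $\sigma_2^x$ and $\sigma_2^y$ show that $z-b$ acts only on the $\tau$ spin. Those of $\tau_2^x$ and $\tau_2^y$ show that $z$ acts only on the $\sigma$ spin. Then $b$ would be a sum of one-spin operators, which it is not. By II, the boundary (20) has no K-matrix.

The failure can be postponed to any order by grouping spins. Let

$$e_i=\sigma_i^+\sigma_{i+1}^-+\sigma_i^-\sigma_{i+1}^+,\qquad r_i(u)=e^{\lambda e_i},\qquad \cosh\lambda=\sec u,\quad \sinh\lambda=\tan u.$$

This is the additive R-matrix for $J_x=J_y=1$. It admits $K=1$, since the $r_i(u)$ commute for fixed $i$. Let one site consist of $\nu\ge2$ spins, and put

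$$\mathcal R(u)=(r_\nu\cdots r_{2\nu-1})\cdots(r_2\cdots r_{\nu+1})(r_1\cdots r_\nu),\qquad K_0(u)=(r_1\cdots r_{\nu-1})\cdots(r_1r_2)(r_1).$$

All arguments are $u$ in the first product and $2u$ in the second. These matrices describe the crossing and reflection of bundles of $\nu$ lines. They satisfy (1) and (4) by repeated use of the same equations for single lines. Their first derivatives give

$$h=\sum_{i=1}^{2\nu-1}\min(i,2\nu-i)\,e_i,\qquad b_0=\sum_{i=1}^{\nu-1}(\nu-i)\,e_i.$$

We perturb the boundary by a current:

$$b=b_0+\nu\jmath,\qquad \jmath=i(\sigma_1^+\sigma_2^--\sigma_1^-\sigma_2^+),\qquad H=\nu\Big(\jmath+\sum_{i\ge1}e_i\Big).\tag{21}$$

Every bond between single spins is nondegenerate. The support rule therefore holds spin by spin, and (H1) follows for both $b$ and $b_0$. The product $S(u)$ is the $\nu$-th power of that for single spins. Since $H$ is bilinear in fermions, the polynomials found above show that every $I_k$ with odd $k$ survives.

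By I and $\det K_0=1$, the series $\log K_0$ is odd. We run the induction (15) with

$$K=\exp\Big(\log K_0+\sum_{k\ \rm odd}u^kz_k\Big),\qquad z_1=2\nu\jmath.$$

The error $\Delta$ vanishes when $\jmath$ and the $z_k$ are set to zero. Hence $\Delta_p$ is a sum of nested commutators, each containing $\jmath$ or some $z_k$, and at most $p+1$ of the $e_i$.

If $\jmath$ and the earlier $z_k$ act on the first $c$ spins, then $\Delta_p$ acts on the first $c+p+1$ spins. By the support rule, so does the solution $z$ of (15). These bounds do not depend on $\nu$. For large $\nu$, all corrections up to a prescribed order thus fit inside site 1, and (7) is solvable to that order.

There is nevertheless no exact solution. A K-matrix commutes with the occupation number $\hat n$ of spin $\nu+1$, so (7) makes ${\rm tr}(Y(u)\hat n)$ even in $u$. This holds for $b_0$. If it held for $b$, then ${\rm tr}(\ell^{-1}\jmath\,\ell\,\hat n)$ would be even.

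Let $\mathbf l$ be the one-particle matrix of $\ell$, and let $g_i(u)=\mathbf l_{i,\nu+1}(u)$. Each factor of $\mathbf l$ is symmetric, so $\mathbf l(u)^{-1}=\mathbf l(-u)^T$. The trace is then a nonzero constant times

$$g_1(-u)g_2(u)-g_2(-u)g_1(u).$$

This function is odd. The entries $\sec u$ and $\tan u$ of the factors have nonnegative Taylor coefficients, and the product contains $r_1\cdots r_\nu$. Hence $g_i=c_iu^{\nu+1-i}+\cdots$ with $c_i>0$ for $i=1,2$. The function therefore begins with $2(-1)^\nu c_1c_2u^{2\nu-1}$ and is not even. Together with the last statement of I, this proves:

**V.** *The Hermitian ladder (20) has an additive R-matrix, satisfies (H1) and (H2), and conserves the four-site charge, but its boundary has no K-matrix. Moreover, for every $p$ there is a Hermitian chain (21), with an additive R-matrix and satisfying (H1), for which some $K=1+2ub+\cdots$ solves (4) modulo total degree $p$ although $b$ has no K-matrix.*

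Both examples are free-fermion chains and can be diagonalized by other means. What they exclude is a test of fixed order for the reflection equation. The second also shows that the bound in IV must depend on the dimension, and that (H2) cannot be dropped from II.

In summary, for a regular R-matrix and a boundary without conserved edge operators, the Lax pair (5) closes at the boundary exactly when the reflection equation holds. For nondegenerate interactions this is the same as the survival of $I_1,I_3,I_5,\dots$, and (18) then gives a local Lax pair for each of these charges. For additive R-matrices finitely many orders decide the question, but the lowest one does not. We do not know whether, for nondegenerate additive chains, the number of charges to be checked can be bounded independently of the dimension. By (20), such a test would have to include $I_5$.
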